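# Monotone forward–backward SDEs without strictness or continuity, and mean field games with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahuja, Ren and Yang proved well-posedness of forward–backward SDEs with Lipschitz functional coefficients under a partially strict monotonicity condition. We replace strictness by an Osgood condition on the forward coefficients alone, and show that the Osgood threshold is sharp. For Hamiltonian systems the condition holds automatically. We also prove existence for monotone coefficients that need not be continuous. As an application, displacement monotone mean field games with common noise and controlled volatility have strong equilibria without differentiability, strict convexity or strict monotonicity. When the gradients are Lipschitz, the equilibrium state is unique and is generated by a Markov feedback, even if both volatilities are controlled.

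## 1. Introduction

### Setting

Let $W$ be a $d$-dimensional Brownian motion and $\mathcal F_0$ a $\sigma$-field independent of $W$. Let $(\mathcal F_t)_{t\le T}$ be the completed filtration they generate. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\mathbb H$ for the progressively measurable processes in $L^2(dt\otimes\mathbb P)$.

Put $\mathsf E=\mathbb R^n\times\mathbb R^{n\times d}$, $P=(Y,Z)$ and $\theta=(X,P)$. For $\xi\in L^2(\mathcal F_0;\mathbb R^n)$ we study
$$
\begin{aligned}
dX_t&=B_t(\theta_t)\,dt+\Sigma_t(\theta_t)\,dW_t,& X_0&=\xi,\\
dY_t&=F_t(\theta_t)\,dt+Z_t\,dW_t,& Y_T&=G(X_T).
\end{aligned}\tag{1}
$$
As in [ARY], the coefficients act on random variables. The map
$$A_t=(A^x_t,A^p_t):=\big(-F_t,\,-(B_t,\Sigma_t)\big)$$
sends $L^2(\mathcal F_t;\mathbb R^n\times\mathsf E)$ to itself, and $G$ sends $L^2(\mathcal F_T;\mathbb R^n)$ to itself. We always assume that $(A_t(\theta_t))_t$ has a progressively measurable version for each $\theta\in\mathbb H$. A solution has continuous $X,Y$ and finite norm
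$$\|\theta\|_{\mathcal S}^2=\mathbb E\Big[\sup_t|X_t|^2+\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt\Big].$$
The symbol $\Delta$ denotes the difference between two arguments, or between the corresponding values. A map $A$ is *monotone* if $\langle\Delta A,\Delta\theta\rangle\ge0$.

### Previous results

The main theorem of [ARY] builds on Hu–Peng [HP] and Peng–Wu [PW]. It gives a unique solution when the coefficients are Lipschitz, $G$ is monotone, and
$$
\langle\Delta A_t,\Delta\theta\rangle\ge\beta\|c_t\Delta P\|^2,\qquad
\|\Delta A_t^p\|^2\le K\big(\|\Delta X\|^2+\|c_t\Delta P\|^2\big)\tag{2}
$$
for some $\beta>0$ and bounded linear maps $c_t$.

Bensoussan, Huang, Tang and Yam [BHTY] replace $c_t\Delta P$ by the increment of a nonlinear auxiliary map. Related domination conditions appear in [TY, Wu]. Jackson and Tangpi [JT] instead assume strong monotonicity of $A_t$ and $G$ in $X$; see also [BH]. Beyond the Lipschitz class, Hu [Hu] treats continuous pointwise coefficients, and Meynard [Me1] allows less than Lipschitz regularity in the measure. Both use strengthened forms of monotonicity.

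For mean field games, monotonicity of $A_t$ and $G$ is called weak or displacement monotonicity [Ah, GMMZ]. With common noise and controlled volatility, strong equilibria were obtained in [ARY, JT, BH], assuming Lipschitz derivatives and strong monotonicity in the control or the state. The feedback theorem of [ARY] requires uncontrolled volatilities. For merely continuous data, compactness methods give weak equilibria, whose measure flow need not be adapted to the common noise [CDL, BT]. Dianetti [Di] obtains strong equilibria without uniqueness under a different structural condition, submodularity.

### What is new

- **Theorem A** removes the auxiliary maps and the strictness in (2). Its condition involves only $(B,\Sigma)$ at a fixed $X$, and we determine exactly which moduli in this condition give well-posedness.
- **Theorem B** gives existence under a growth condition, with no continuity assumption.
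- **Theorem C** gives strong mean field equilibria under plain displacement monotonicity, for nondifferentiable Hamiltonians. In the Lipschitz case it removes both strictness hypotheses from the general well-posedness theorem of [JT], and it gives Markov feedbacks with controlled volatility.

We work with exact monotonicity. Results that allow a small defect of monotonicity, such as [JM] and parts of [BHTY, JT], are complementary to ours.

## 2. Results

A *modulus* is a continuous, concave, nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1dr/\rho(r)=\infty$. Examples are $\rho(r)=Kr$ and
$$\rho_0(r)=r\log(e/r)\quad(r\le1),\qquad\rho_0(r)=1\quad(r\ge1).$$
Let $\mathcal T_\rho$ be the set of $(c_1,c_2)\in[0,\infty)^2$ such that $\rho(r)\le c_1+c_2r$ for all $r$. For $s,r\geq0$ define
$$\Phi_\rho(s,r)=\inf_{(c_1,c_2)\in\mathcal T_\rho}(c_1s+c_2r).$$
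Then $\Phi_\rho(s,r)=s\rho(r/s)$ for $s>0$. The function $\Phi_\rho$ is concave, homogeneous of degree one and nondecreasing in each variable. Also $\Phi_{\rho+\mathrm{id}}(s,r)=\Phi_\rho(s,r)+r$, and $\rho+\mathrm{id}$ is Osgood whenever $\rho$ is. Throughout, $K\ge1$.

### Lipschitz coefficients

Consider the following two conditions, required for all $t$:
$$
\|\Delta A_t^p\|^2\le\Phi_\rho\big(\|\Delta P\|^2,\langle\Delta A_t^p,\Delta P\rangle\big)\quad\text{whenever }\Delta X=0;\tag{F$_\rho$}
$$
$$
\|\Delta A_t^x\|^2\le K\langle\Delta A_t^x,\Delta X\rangle\ \text{ whenever }\Delta P=0,\qquad\|\Delta G\|^2\le K\langle\Delta G,\Delta X\rangle.\tag{F$'$}
$$

**Theorem A.** *Consider monotone, $K$-Lipschitz coefficients $A_t,G$ with $\int_0^T\|A_t(0)\|^2dt<\infty$.*

*(i) Assume $(\mathrm F_\rho)$ with $\rho$ Osgood, or assume $(\mathrm F')$. Then (1) has a unique solution $\theta$. If $\theta'$ solves (1) with any other data $(A',G',\xi')$, then*
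$$
\|\theta-\theta'\|_{\mathcal S}^2\le C\Big(\|\xi-\xi'\|^2+\|(G-G')(X'_T)\|^2+\int_0^T\|(A_t-A'_t)(\theta'_t)\|^2dt\Big),\tag{3}
$$
*where $C$ depends only on $K,T,\rho$.*

*(ii) If $P\mapsto A^p_t(X,P)$ is a gradient for all $t$ and $X$, then $(\mathrm F_\rho)$ holds with $\rho(r)=Kr$.*

*(iii) Let $\rho$ be any modulus that is not Osgood, and let $T>0$. There are affine, monotone, uniformly Lipschitz coefficients satisfying $(\mathrm F_\rho)$, with $n=2$ and $d=1$, for which (1) with $\xi=0$ has no solution. There are others for which it has infinitely many.*

Setting $\Delta X=0$ in (2) gives $(\mathrm F_\rho)$ with a linear $\rho$. The same is true of [BHTY, Condition 2.1] in its monotone case $\Gamma_\beta=0$. The strong monotonicity assumed in [JT] implies $(\mathrm F')$. So part (i) contains these well-posedness results.

The inclusion is strict. Let $J$ be the rotation of $\mathbb R^2$ by $\pi/2$, and take $T=1$, $B=F=0$, $G=J$ and $\Sigma_t=-(tI+\sqrt{\rho_0(t)}J)Z$. Then $(\mathrm F_{2\rho_0})$ holds, while $(\mathrm F')$ fails and $(\mathrm F_\rho)$ fails for every linear $\rho$.

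### Coefficients without continuity

Let $\mathbb K=\mathbb H\times L^2(\mathcal F_T;\mathbb R^n)$ and $\mathcal A(\theta,\eta)=\big((A_t(\theta_t))_t,G(\eta)\big)$. As is usual for discontinuous equations, we fill in the jumps:
$$\bar{\mathcal A}(w)=\bigcap_{r>0}\overline{\operatorname{conv}}\,\{\mathcal A(w'):\|w'-w\|_{\mathbb K}\le r\}.$$
For $v=(b,\sigma)\in\mathsf E$ write $v\,d\mathbf W_t=b\,dt+\sigma\,dW_t$. A *relaxed solution* of (1) is a process $\theta$ with $\|\theta\|_{\mathcal S}<\infty$ such that, for some $(a,\gamma)\in\bar{\mathcal A}(\theta,X_T)$,
$$
dX_t=-a_t^p\,d\mathbf W_t,\quad dY_t=-a^x_t\,dt+Z_t\,dW_t,\quad X_0=\xi,\quad Y_T=\gamma.\tag{4}
$$

**Theorem B.** *Let $A_t,G$ be monotone, with*
$$\|A_t(\theta)\|\le\kappa_t+K\|\theta\|,\qquad\|G(\eta)\|\le\kappa_*+K\|\eta\|\tag{5}$$
*for some $\kappa\in L^2(0,T)$ and $\kappa_*\ge0$. Put $D_t(\theta)=\langle A_t(\theta)-A_t(0),\theta\rangle$. Assume either that, for an Osgood modulus $\rho$,*
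$$
\|A^p_t(\theta)\|^2\le K\Phi_\rho\big(\kappa_t^2+\|\theta\|^2,\ \kappa_t^2+\|X\|^2+D_t(\theta)\big),\tag{C$_\rho$}
$$
*or that*
$$
\|A_t^x(\theta)\|^2\le K\big(\kappa_t^2+\|P\|^2+D_t(\theta)\big),\quad
\|G(\eta)\|^2\le K\big(\kappa_*^2+\langle G(\eta)-G(0),\eta\rangle\big).\tag{C$'$}
$$
*Then (1) has a relaxed solution, and every relaxed solution satisfies*
$$\|\theta\|^2_{\mathcal S}\le C(K,T,\rho)\,\delta^2,\qquad\delta^2:=\|\xi\|^2+\kappa_*^2+\int_0^T\kappa_t^2\,dt.\tag{6}$$
*If $A_t$ and $G$ are continuous, relaxed solutions are solutions.*

### Mean field games

Let $W=(W^1,W^0)$ on a completed product space $\Omega^0\times\Omega^1$. The common noise $W^0$ lives on $\Omega^0$, while $\mathcal F_0$ and $W^1$ live on $\Omega^1$. Write $\mathcal L^0(\eta)$ for the law of $\eta(\omega^0,\cdot)$, which is the conditional law given $W^0$. We use progressively measurable versions of conditional laws; see [CD, Chapter 2]. Let $(\mathcal P_2,\mathcal W_2)$ be the Wasserstein space over $\mathbb R^n$, and put $|m|^2=\int|x|^2m(dx)$.

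The control set $\mathbb A\subset\mathbb R^k$ is closed and nonempty. The dynamics $v=(b,\sigma)(t,x,\alpha,m)\in\mathsf E$ and the running cost $f(t,x,\alpha,m)$ are Borel, and continuous in $\alpha$. The terminal cost is $g(x,m)$. The Hamiltonian
$$H(t,x,p,m)=\inf_{\alpha\in\mathbb A}\{v(t,x,\alpha,m)\cdot p+f(t,x,\alpha,m)\}$$
is Borel and concave in $p$. We write $\partial_x$ for subdifferentials and $\partial_p$ for superdifferentials.

**(H1)** For each $t$, the functions $H$ and $g$ are continuous in $(x,p,m)$ and convex in $x$, and
$$|H|+|g|\le K(1+|x|^2+|p|^2+|m|^2).$$

**(H2)** (Displacement monotonicity.) There are Borel selections $H_x\in\partial_xH$, $H_p\in\partial_pH$, $g_x\in\partial_xg$ such that, with $h=(H_x,-H_p)$,
$$\mathbb E\big[\big(h(t,\theta,\mathcal L(X))-h(t,\theta',\mathcal L(X'))\big)\cdot(\theta-\theta')\big]\ge0,\tag{7}$$
$$\mathbb E\big[\big(g_x(X,\mathcal L(X))-g_x(X',\mathcal L(X'))\big)\cdot(X-X')\big]\ge0$$
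for all square-integrable $\theta,\theta'$ on any probability space.

**(H3)** Each element of $\partial_pH(t,x,p,m)$ equals $v(t,x,\alpha,m)$ for some minimizer $\alpha$.

Condition (H3) is used only to recover a control from the Hamiltonian system. It holds if $H$ is differentiable in $p$ and the infimum is attained. By Fenchel duality, it also holds under the usual condition that $\{(v(t,x,\alpha,m),r):\alpha\in\mathbb A,\ r\ge f(t,x,\alpha,m)\}$ is closed and convex.

Let $\mu$ be a flow of measures, progressively measurable for $W^0$, with $\sup_t\mathbb E|\mu_t|^2<\infty$. A progressively measurable pair $(X,\alpha)$ is *admissible* for $\mu$ if $v_t=v(t,X_t,\alpha_t,\mu_t)$ belongs to $\mathbb H$ and $X=\xi+\int v\,d\mathbf W$. Its cost is
$$\mathcal J_\mu(X,\alpha)=\mathbb E\Big[\int_0^Tf(t,X_t,\alpha_t,\mu_t)\,dt+g(X_T,\mu_T)\Big].$$
This is well defined in $(-\infty,\infty]$ because $f\ge H(t,x,0,m)$. A *strong equilibrium* is a pair that is admissible and optimal for its own flow $\mu_t=\mathcal L^0(X_t)$.

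**Theorem C.** *Assume (H1)–(H3), and let $T$ and $\xi$ be arbitrary.*

*(i) A strong equilibrium exists.*

*(ii) Suppose that $H,g$ are differentiable in $(x,p)$, and that equality in (7) implies $\|\Delta H_p\|\le K\|\Delta X\|$. Then all strong equilibria have the same state process.*

*(iii) Suppose that $H,g$ are differentiable in $(x,p)$, with $h,g_x$ Lipschitz in $(x,p,m)$ uniformly in $t$. Then the equilibrium state $X$ is unique. There is a Borel map $\mathbf a$, independent of $\xi$, such that*
$$\alpha_t=\mathbf a(t,X_t,\mathcal L^0(X_t))$$
*is an equilibrium control. It is the only one if the infimum defining $H$ has a unique minimizer.*

**Example.** Let $n=2$, let $\mathbb A\subset\mathsf E$ be compact and convex, and let $v=\alpha$. Players thus choose the drift and both volatilities. With $\bar m$ the mean of $m$, take
$$f=g=\int|x-x'|\,m(dx')+x\cdot J\bar m.$$
Select $H_x=g_x=\int\operatorname{sgn}(x-x')\,m(dx')+J\bar m$, where $\operatorname{sgn}x=x/|x|$ and $\operatorname{sgn}0=0$. The first term is displacement monotone by symmetrization, since $\operatorname{sgn}$ is odd and monotone. The second contributes zero. Any selection of $-\partial_pH$ that depends only on $p$ is monotone. So (i) applies, although the control is free and $H$ is nondifferentiable.

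Uniqueness can fail under (H1)–(H3) alone: keep these dynamics and take $f=g=0$.

### Standard tools

We use the following facts about operators on Hilbert spaces [BC].

- A continuous, everywhere defined monotone map is maximal monotone, and so is its inverse relation.
- (Rockafellar) The sum of two maximal monotone operators is maximal monotone if one has full domain.
- (Minty) If $\mathcal M$ is maximal monotone, then $\mathcal M+\varepsilon I$ is onto for $\varepsilon>0$. The graph of $\mathcal M$ is sequentially closed for the weak × strong topology.
- (Baillon–Haddad) If $\varphi$ is convex with $K$-Lipschitz gradient, then $\|\Delta\nabla\varphi\|^2\le K\langle\Delta\nabla\varphi,\Delta p\rangle$.

We also use the Arsenin–Kunugui theorem [Ke, Theorem 18.18]: a Borel subset of a product of Polish spaces with $\sigma$-compact sections has a Borel projection and a Borel selection.

Applying Itô's formula to $X\cdot Y$ is the basic device of [HP]. Monotone operator formulations of forward–backward systems also appear in [Me2, Key]. The main new steps are Lemmas 2, 3 and 4 and the counterexample in Section 4.

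## 3. Proof of Theorem B

By (5), the monotone map $\mathcal A:\mathbb K\to\mathbb K$ is bounded on bounded sets. If $A_t$ and $G$ are continuous, then $\mathcal A$ is continuous by dominated convergence, so $\bar{\mathcal A}=\mathcal A$. This proves the last assertion of the theorem.

**Lemma 1.** *(a) The operator $\bar{\mathcal A}$ is maximal monotone and has full domain.*

*(b) Let $\Psi(w,u)$ be convex and continuous in $u$, and continuous in $w$ uniformly for $u$ in bounded sets. If $\Psi(w,\mathcal Aw)\le0$ for all $w$, then $\Psi(w,u)\le0$ for all $u\in\bar{\mathcal A}(w)$.*

*Proof.* (b) Fix $w$ and $\varepsilon>0$. For $w'$ close enough to $w$, the point $\mathcal Aw'$ lies in the closed convex set $\{u:\Psi(w,u)\le\varepsilon\}$. Hence this set contains $\bar{\mathcal A}(w)$.

(a) The values are nonempty by weak compactness. If $z,z'$ lie within distance $r\leq 1$ of $w,w'$ respectively, then $\langle\mathcal Az-\mathcal Az',w-w'\rangle_{\mathbb K}\ge-Cr$. Taking closed convex hulls and letting $r\to0$ proves monotonicity.

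If $u\notin\bar{\mathcal A}(w)$, separation gives $r>0$ and a unit vector $e$ with $\langle\mathcal Az-u,e\rangle_{\mathbb K}<0$ whenever $\|z-w\|_{\mathbb K}\le r$. For $z=w+re$ we get $\langle\mathcal Az-u,z-w\rangle_{\mathbb K}<0$. Since $\mathcal Az\in\bar{\mathcal A}(z)$, the pair $(w,u)$ cannot be added to the graph. ∎

**Lemma 2.** *Let $\varepsilon\in[0,1]$ and $(a,\gamma)\in\bar{\mathcal A}(\theta,X_T)$. Suppose (4) holds with $(a+\varepsilon\theta,\gamma+\varepsilon X_T)$ in place of $(a,\gamma)$. Then (6) holds, with a constant independent of $\varepsilon$.*

*Proof.* Put $D_t=\langle a_t-A_t(0),\theta_t\rangle$ and $D_*=\langle\gamma-G(0),X_T\rangle$.

We first transfer the hypotheses to $(a,\gamma)$. Replace $\Phi_\rho(s,r)$ by $c_1s+c_2r$, with $(c_1,c_2)$ in a countable dense subset of $\mathcal T_\rho$. Integrate each time-dependent inequality over an arbitrary Borel set of times, and apply Lemma 1(b). This shows that (5) and $(\mathrm C_\rho)$, or $(\mathrm C')$, hold for a.e. $t$ with $a_t,\gamma$ in place of $A_t(\theta_t),G(X_T)$. In the same way, $D_t\ge0$ and $D_*\ge0$.

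Set
$$u(t)=\mathbb E\sup_{s\le t}|X_s|^2,\qquad M^2=\delta^2+u(T).$$
Itô's formula for $|Y|^2$, the bound (5), and the inequalities of Gronwall and Doob give
$$\|\theta\|_{\mathcal S}\le CM.\tag{8}$$
It remains to show $M\le C\delta$, and we may assume $M>0$. Itô's formula for $X\cdot Y$ and (8) give
$$
\begin{aligned}
&D_*+\varepsilon\|X_T\|^2+\int_0^T\big(D_t+\varepsilon\|\theta_t\|^2\big)dt\\
&\qquad=\langle\xi,Y_0\rangle-\langle G(0),X_T\rangle-\int_0^T\langle A_t(0),\theta_t\rangle\,dt\ \le\ C\delta M.
\end{aligned}\tag{9}
$$

*Case $(\mathrm C')$.* By (9) we have $\|Y_T\|^2\le C\delta M$. We also have $\|a^x_t+\varepsilon X_t\|^2\le C\|P_t\|^2+e_t$, with $e_t\geq0$ and $\int e_t\,dt\le C\delta M$. The backward estimate therefore improves to
$$\mathbb E\sup_t|Y_t|^2+\int_0^T\|Z_t\|^2dt\le C\delta M.$$
The forward equation, (5) and Gronwall's lemma give $u(T)\le C\delta M$. Hence $M\le C\delta$.

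*Case $(\mathrm C_\rho)$.* The forward equation, Doob's inequality and (9) give
$$u(t)\le C\delta M+C\int_0^t\Phi_\rho\big(\kappa_s^2+\|\theta_s\|^2,\ \kappa_s^2+D_s+u(s)\big)ds.$$
Normalize by setting
$$\lambda=\frac\delta M,\qquad\bar u=\frac u{M^2},\qquad\pi_s=1+\frac{\kappa_s^2+\|\theta_s\|^2}{M^2},\qquad e_s=\frac{\kappa_s^2+D_s}{M^2}.$$
Then $\int\pi_s\,ds\le C$, $\int e_s\,ds\le C\lambda$ and $\lambda^2+\bar u(T)=1$. Since $\rho$ is subadditive and $\pi_s\ge1$,
$$\Phi_\rho(\pi_s,e_s+\bar u(s))\le\Phi_\rho(\pi_s,e_s)+\pi_s\rho(\bar u(s)).$$
Because $\Phi_\rho$ is an infimum of linear functions,
$$\int_0^T\Phi_\rho(\pi_s,e_s)\,ds\le\Phi_\rho(C,C\lambda)=C\rho(\lambda).$$
Consequently
$$\bar u(t)\le C_1\big(\lambda+\rho(\lambda)\big)+C_1\int_0^t\pi_s\,\rho(\bar u(s))\,ds,\qquad C_1\int_0^T\pi_s\,ds\le C_2,$$
where $C_1,C_2$ depend only on $K,T$.

By the Osgood property, choose $r_0\in(0,\frac12)$ with $\int_{r_0}^{1/2}dr/\rho(r)>C_2$. If $C_1(\lambda+\rho(\lambda))>r_0$, then $\lambda$ is bounded below in terms of $K,T,\rho$.

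Otherwise, put $y(t)=r_0+C_1\int_0^t\pi_s\rho(\bar u(s))\,ds$. Then $\bar u\le y$ and $y'\le C_1\pi\rho(y)$, so $\int_{r_0}^{y(T)}dr/\rho(r)\le C_2$. Hence $\bar u(T)<\frac12$ and $\lambda^2>\frac12$. In both cases $M\le C\delta$. ∎

Taking $\varepsilon=0$ proves (6).

**Existence.** For any $u=(a,\gamma)\in\mathbb K$, the decoupled system (4) has a unique solution by martingale representation. Write $Su=(\theta,X_T)$. The map $S$ is continuous and affine, and Itô's formula for $\Delta X\cdot\Delta Y$ gives
$$\langle Su-Su',u-u'\rangle_{\mathbb K}=0.$$
Thus $u\mapsto S(-u)$ is maximal monotone, and so is its inverse $\mathcal N(w)=\{-u:Su=w\}$. By Lemma 1 and Rockafellar's theorem, $\mathcal M=\mathcal N+\bar{\mathcal A}$ is maximal monotone. Its zeros are exactly the relaxed solutions.

Minty's theorem gives $w_\varepsilon$ with $-\varepsilon w_\varepsilon\in\mathcal M(w_\varepsilon)$. This means that $w_\varepsilon=S(u_\varepsilon+\varepsilon w_\varepsilon)$ for some $u_\varepsilon\in\bar{\mathcal A}(w_\varepsilon)$. By Lemma 2, the family $(w_\varepsilon)_{0<\varepsilon\le1}$ is bounded. Along a sequence $\varepsilon\to0$ we have $w_\varepsilon\rightharpoonup w$, while $\varepsilon w_\varepsilon\to0$ strongly. Hence $0\in\mathcal M(w)$. ∎

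## 4. Proof of Theorem A

The next lemma turns an inequality at fixed $x$ into an inequality between arbitrary points.

**Lemma 3.** *Let $A=(A^x,A^p)$ be monotone and $K$-Lipschitz on a product of two Hilbert spaces. Suppose that, for some $c_1,c_2\ge0$,*
$$|\Delta A^p|^2\le c_1|\Delta p|^2+c_2\langle\Delta A^p,\Delta p\rangle\quad\text{whenever }\Delta x=0.$$
*Then for every pair of points,*
$$|\Delta A^p|^2\le2K^2|\Delta x|^2+2c_1|\Delta p|^2+4c_2\big(\langle\Delta A,\Delta\theta\rangle+K|\Delta x|^2\big).\tag{10}$$

*Proof.* Fix $\theta=(x,p)$ and $\theta'=(x',p')$. Restrict $A$ to
$$\operatorname{span}(x,x')\times\operatorname{span}\big(p,p',A^p(\theta)-A^p(\theta')\big)$$
and compose with the orthogonal projection onto this subspace. This preserves the hypotheses and both sides of (10) at $\theta,\theta'$. So we may assume that the dimension is finite. Mollification also preserves the hypotheses, by Jensen's inequality, and converges uniformly. So we may assume that $A$ is smooth.

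Let $L=(L^x,L^p)$ be the derivative of $A$ at any point, and put $q(e)=\langle Le,e\rangle$. By monotonicity, $q$ is a nonnegative quadratic form. The parallelogram law gives
$$q(0,\Delta p)\le2q(\Delta\theta)+2q(\Delta x,0)\le2q(\Delta\theta)+2K|\Delta x|^2.$$
The infinitesimal form of the hypothesis is
$$|L^p(0,\Delta p)|^2\le c_1|\Delta p|^2+c_2\,q(0,\Delta p).$$
Therefore
$$|L^p\Delta\theta|^2\le2K^2|\Delta x|^2+2c_1|\Delta p|^2+4c_2\big(q(\Delta\theta)+K|\Delta x|^2\big).$$
Average over the segment from $\theta'$ to $\theta$. The averages of $L^p\Delta\theta$ and $q(\Delta\theta)$ are $\Delta A^p$ and $\langle\Delta A,\Delta\theta\rangle$. Jensen's inequality gives (10). ∎

**Proof of (i).** Assume $(\mathrm F_\rho)$. Apply Lemma 3 for every $(c_1,c_2)\in\mathcal T_\rho$ and take the infimum:
$$\|\Delta A_t^p\|^2\le2K^2\|\Delta X\|^2+4K\,\Phi_\rho\big(\|\Delta P\|^2,\ \|\Delta X\|^2+\langle\Delta A_t,\Delta\theta\rangle\big).$$
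Take one of the two points to be $0$. With $\kappa_t=\|A_t(0)\|$ and $\kappa_*=\|G(0)\|$, we obtain (5) and $(\mathrm C_{\rho+\mathrm{id}})$ with constant $8K^2$. Under $(\mathrm F')$, Lemma 3 with $x$ and $p$ exchanged gives $(\mathrm C')$ in the same way. Theorem B now yields a solution.

For (3), we may assume that the right side is finite. The difference $\theta-\theta'$ solves (1) with initial value $\xi-\xi'$ and coefficients
$$\tilde A_t(\cdot)=A_t(\theta'_t+\cdot)-A'_t(\theta'_t),\qquad\tilde G(\cdot)=G(X'_T+\cdot)-G'(X'_T).$$
These satisfy the same hypotheses as $A,G$, and (6) for them is exactly (3). Uniqueness follows. ∎

**Proof of (ii).** The potential is convex because its gradient is monotone. Apply the Baillon–Haddad inequality. ∎

**Proof of (iii).** Suppose $\int_0^1dr/\rho(r)<\infty$. Put $\nu=\min(1,\rho(1)/4)$, and choose $0<c\le\nu/4$ with $cT\le\int_0^1dr/\rho(r)$. Define $u_t\in[0,1]$ by
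$$\int_0^{u_t}\frac{dr}{\rho(r)}=ct.$$
Then $u_0=0$, $u_t>0$ for $t>0$, and $u'=c\rho(u)$. Set $\sigma_t=\sqrt{c\rho(u_t)}$ and $N_t=\int_0^t\sigma_s\,dW_s$, so that $\mathbb EN_t^2=u_t$.

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, so $Je_1=e_2$ and $Je_2=-e_1$. In the coordinates $(X,Y,Z)$ define
$$\theta^*_t=(N_te_1,\ W_te_2,\ e_2),\qquad k_t=\big(u_t^{-1/2}N_te_1,\ 0,\ -u_t^{1/2}e_2\big)\quad(t>0).$$
Write $z=(z_1,z_2)=\mathbb EZ$. Set $A_0=0$ and
$$A_t(\theta)=\nu\langle k_t,\theta\rangle k_t+(0,\ 0,\ \nu z_1e_1+\sigma_tJz),$$
$$G(\eta)=u_T^{-1}\big(\langle X_T^*,\eta\rangle Y_T^*-\langle Y_T^*,\eta\rangle X_T^*\big).$$
These linear maps are uniformly bounded. The map $G$ is skew, and
$$\langle A_t\theta,\theta'\rangle+\langle A_t\theta',\theta\rangle=2\nu\big(\langle k_t,\theta\rangle\langle k_t,\theta'\rangle+z_1z'_1\big).\tag{11}$$
So both are monotone.

To check $(\mathrm F_\rho)$, by linearity and homogeneity we may take $X=0$ and $\|P\|=1$. Then $|z|\le1$, and $D:=\langle A^p_t(0,P),P\rangle=\nu(z_1^2+u_tz_2^2)$ satisfies $\nu u_t|z|^2\le D\le1$. Concavity gives $\rho(D)\ge\rho(1)D$ and $\rho(D)\ge\nu|z|^2\rho(u_t)$. Hence
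$$\|A_t^p(0,P)\|^2=\big|\nu(z_1,u_tz_2)+\sigma_tJz\big|^2\le2\nu D+2c\rho(u_t)|z|^2\le\rho(D),$$
which is $(\mathrm F_\rho)$.

Since $\langle k_t,\theta^*_t\rangle=0$, we have $A_t(\theta_t^*)=(0,0,-\sigma_te_1)$. Also $G(X_T^*)=Y_T^*$. Thus every multiple of $\theta^*$ solves (1) with $\xi=0$.

Now replace $G$ by $G+X_T^*$, and suppose that a solution $\theta$ exists. The form (11) vanishes when $\theta'=\theta_t^*$. By Itô's formula, $\langle X_t,Y_t^*\rangle+\langle X_t^*,Y_t\rangle$ is therefore constant in $t$. It equals $0$ at $t=0$. Since $G$ is skew, it equals $\|X_T^*\|^2>0$ at $t=T$. This is a contradiction. ∎

## 5. Proof of Theorem C

By (H1), all partial subgradients and supergradients of $H$ and $g$ are bounded by $C(1+|\theta|+|m|)$. To see this, test the defining inequality at distance $1+|\theta|+|m|$. Define
$$A_t(\theta)=h(t,\theta,\mathcal L^0(X)),\qquad G(\eta)=g_x(\eta,\mathcal L^0(\eta)).\tag{12}$$
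These maps satisfy (5). They are monotone, by (H2) applied for each fixed $\omega^0$.

We call (1) with coefficients (12) the *mean field system*. The *frozen system* for a given flow $\mu$ has coefficients $h(t,\cdot,\mu_t)$ and $g_x(\cdot,\mu_T)$. These are pointwise monotone, because $H$ is convex in $x$ and concave in $p$, and $g$ is convex.

### 5.1. Monotonicity implies logarithmic coercivity

**Lemma 4.** *Fix $t$ and omit it from the notation. Let $\theta=(X,P)$ be square integrable on some probability space. Put*
$$a=h(\theta,\mathcal L(X)),\qquad a_0=h(0,\delta_0),\qquad D=\langle a-a_0,\theta\rangle.$$
*Then, for all $\epsilon\in(0,1/e]$,*
$$\|a^p\|^2\le C\Big(D+(1+\|X\|^2)\log\frac1\epsilon+\epsilon(1+\|\theta\|^2)\Big),\tag{13}$$
*where $C$ depends only on $K$.*

*Proof.* The vectors $a$ and $a_0$ are computed at different measures. We compare both with the Hamiltonian at a single auxiliary measure.

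Put $Q=a^p/(2K)$ and $\ell=\log(1/\epsilon)\geq1$. Consider three segments $s_i+re_i$, $0\le r\le1$:

| $i$ | start $s_i$ | direction $e_i$ | end |
|---|---|---|---|
| 1 | $(X,P)$ | $(-X,0)$ | $(0,P)$ |
| 2 | $(X,P)$ | $(0,Q-P)$ | $(X,Q)$ |
| 3 | $(0,0)$ | $(0,P)$ | $(0,P)$ |

Let $X_i$ be the $x$-component of $s_i$, and put $a_i=h(s_i,\mathcal L(X_i))$. Thus $a_1=a_2=a$ and $a_3=a_0$.

Enlarge the probability space to carry $\iota$, uniform on $\{1,2,3\}$, and $\tau$, with density $1/(\ell r)$ on $[\epsilon,1]$. Take $\theta,\iota,\tau$ independent. Let $\hat X$ be the $x$-component of $s_\iota+\tau e_\iota$, and let $\hat m$ be its law. Note that $|\hat X|\le|X|$.

For fixed $i$, apply (7) to
$$
\Theta=\begin{cases}s_i+\tau e_i,&\iota=i,\\(\hat X,0),&\iota\ne i,\end{cases}
\qquad
\Theta'=\begin{cases}s_i,&\iota=i,\\(X_i,0),&\iota\ne i.\end{cases}
$$
Their $x$-components are $\hat X$ and $X_i$. On $\{\iota\ne i\}$ both $p$-components vanish, so this event contributes at most $C(1+\|X\|^2)$ to (7). On $\{\iota=i\}$ the factor $\tau$ in $\Theta-\Theta'$ cancels the factor $1/r$ in the density. Hence
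$$\frac1{3\ell}\int_\epsilon^1\langle h(s_i+re_i,\hat m)-a_i,e_i\rangle\,dr\ge-C(1+\|X\|^2).$$
By linear growth, the integrand is bounded in absolute value by $C(1+\|\theta\|^2)$ on $[0,\epsilon]$. Therefore
$$\int_0^1\langle h(s_i+re_i,\hat m),e_i\rangle\,dr\ge\langle a_i,e_i\rangle-R,$$
where $R=C\big(\ell(1+\|X\|^2)+\epsilon(1+\|\theta\|^2)\big)$.

Along each segment only one of $x,p$ varies. The increment of a finite convex or concave function along a segment is the integral of any selection of its subgradients or supergradients. With $\hat H(\cdot)=\mathbb EH(\cdot,\hat m)$, we obtain
$$
\begin{aligned}
\hat H(0,P)-\hat H(X,P)&\ge-\langle a^x,X\rangle-R,\\
\hat H(X,P)-\hat H(X,Q)&\ge\langle a^p,Q-P\rangle-R,\\
\hat H(0,0)-\hat H(0,P)&\ge\langle a_0^p,P\rangle-R.
\end{aligned}\tag{14}
$$
When we add these inequalities, the values of $\hat H$ that involve $P$ cancel. By (H1),
$$
\begin{aligned}
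\langle a^p,Q\rangle&\le D+\langle a_0^x,X\rangle+\hat H(0,0)-\hat H(X,Q)+3R\\
&\le D+C(1+\|X\|^2)+K\|Q\|^2+3R.
\end{aligned}
$$
Since $\langle a^p,Q\rangle-K\|Q\|^2=\|a^p\|^2/(4K)$, this proves (13). ∎

Apply (13) for each fixed $\omega^0$, with a deterministic $\epsilon$, and integrate over $\omega^0$. Then choose
$$\epsilon=\frac{1+\|X\|^2}{e(1+\|\theta\|^2)}.$$
For the coefficients (12) this gives
$$\|A_t^p(\theta)\|^2\le C\Big(D_t(\theta)+\Phi_{\rho_0}\big(1+\|\theta\|^2,\,1+\|X\|^2\big)\Big).$$
Thus $(\mathrm C_\rho)$ holds with the Osgood modulus $\rho=\rho_0+\mathrm{id}$. This is where we use a nonlinear modulus in Theorem B.

### 5.2. Proof of (i)

Theorem B gives a relaxed solution $\theta$ of the mean field system, with some $(a,\gamma)\in\bar{\mathcal A}(\theta,X_T)$. Put $\mu_t=\mathcal L^0(X_t)$. We claim that, almost everywhere,
$$a^x_t\in\partial_xH(t,\theta_t,\mu_t),\qquad-a^p_t\in\partial_pH(t,\theta_t,\mu_t),\qquad\gamma\in\partial_xg(X_T,\mu_T).\tag{15}$$

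Fix $q\in\mathbb Q^n$ and a progressively measurable set $\Gamma$. As a function of arbitrary $(\theta,a)$, consider
$$\Psi=\mathbb E\int_0^T\mathbf 1_\Gamma\Big[a_t^x\cdot q-H(t,X_t+q,P_t,\mathcal L^0(X_t))+H(t,X_t,P_t,\mathcal L^0(X_t))\Big]dt.$$
It is continuous and affine in $a$, and nonpositive when $a_t=A_t(\theta_t)$. The terms involving $H$ are continuous in $\theta\in\mathbb H$. This follows from (H1), Vitali's theorem and the bound
$$\mathbb E\,\mathcal W_2^2\big(\mathcal L^0(X),\mathcal L^0(X')\big)\le\|X-X'\|^2.\tag{16}$$
Lemma 1(b) gives $\Psi\le0$ at our relaxed solution. Varying $\Gamma$ and $q$ proves the first inclusion in (15). The same argument, applied to the concavity of $H$ in $p$ and to the convexity of $g$, proves the other two.

The set
$$\{(t,x,p,m,q,\alpha):\ v(t,x,\alpha,m)=q,\ \ q\cdot p+f(t,x,\alpha,m)=H(t,x,p,m)\}$$
is Borel, and its $\alpha$-sections are closed in $\mathbb R^k$. Let $\hat\alpha(t,x,p,m,q)$ be a Borel selection, extended by a constant where the section is empty. Put $\alpha_t=\hat\alpha(t,\theta_t,\mu_t,-a^p_t)$. By (H3) and (15), the pair $(X,\alpha)$ is admissible and $\alpha_t$ attains the infimum defining $H(t,\theta_t,\mu_t)$. In particular its cost is finite.

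We now use the classical verification argument. Let $(X',\alpha')$ be admissible for $\mu$, with dynamics $v'_t$ and running cost $f'_t$. Apply Itô's formula to $Y\cdot(X'-X)$. Omitting the arguments $t$ and $\mu$, we get
$$
\begin{aligned}
\mathcal J_\mu(X',\alpha')-\mathcal J_\mu(X,\alpha)
={}&\mathbb E\big[g(X'_T)-g(X_T)-\gamma\cdot(X'_T-X_T)\big]\\
&+\mathbb E\int_0^T\big[f'_t+v'_t\cdot P_t-H(X'_t,P_t)\big]dt\\
&+\mathbb E\int_0^T\big[H(X'_t,P_t)-H(X_t,P_t)-a_t^x\cdot(X'_t-X_t)\big]dt.
\end{aligned}\tag{17}
$$
Each bracket is nonnegative, by (15) and the definition of $H$. So $(X,\alpha)$ is a strong equilibrium. ∎

### 5.3. Proof of (ii)

We first show that, when $H$ and $g$ are differentiable, every equilibrium state is the forward component of a solution of the mean field system.

Let $(X',\alpha')$ be an equilibrium with flow $\mu$. At a fixed measure $m$, take $a=h(t,\theta,m)$ and $a_0=h(t,0,m)$. The inequalities (14) then hold pointwise with $R=0$, by convexity and concavity. Adding them as before gives
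$$|a^p|^2\le C\big((a-a_0)\cdot\theta+1+|x|^2+|m|^2\big).$$
So Theorem B applies to the frozen system for $\mu$, with $\rho=\mathrm{id}$. The argument of §5.2, with $\mu$ held fixed, gives $(X,P)$ and an optimal pair $(X,\alpha)$ satisfying (15) and (17).

Since $(X',\alpha')$ is also optimal, all three brackets in (17) vanish.

- The second shows that $\alpha'_t$ is a minimizer at $(X'_t,P_t)$. Hence $v'_t=H_p(X'_t,P_t)$.
- The third shows that $a_t^x$ is also a subgradient of $H(\cdot,P_t)$ at $X'_t$. Hence $a_t^x=H_x(X'_t,P_t)$.
- The first likewise gives $\gamma=g_x(X'_T)$.

As $\mu_t=\mathcal L^0(X'_t)$, the process $(X',P)$ solves the mean field system.

For any two solutions of that system, Itô's formula gives
$$\langle\Delta G,\Delta X_T\rangle+\int_0^T\langle\Delta A_t,\Delta\theta_t\rangle\,dt=0.$$
By (H2), equality therefore holds in (7), conditionally on $\omega^0$, for a.e. $(t,\omega^0)$. The hypothesis gives $\|\Delta A^p_t\|\le K\|\Delta X_t\|$ for a.e. $t$. Gronwall's lemma applied to the forward equation gives $\Delta X=0$. ∎

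### 5.4. Proof of (iii)

By (16), the coefficients (12) are Lipschitz. The Baillon–Haddad inequality for $-H(t,x,\cdot,m)$ gives $(\mathrm F_\rho)$ with a linear $\rho$. Theorem A thus applies to the mean field system and to all frozen systems, on every interval $[s,T]$, with uniform constants.

By §5.3, the equilibrium state is unique. Moreover, every equilibrium control is a minimizer in $H(t,\theta_t,\mu_t)$, where $\theta$ is the unique solution of the mean field system and $\mu_t=\mathcal L^0(X_t)$.

It remains to find Borel maps $U,V$, independent of $\xi$, such that
$$Y_t=U(t,X_t,\mu_t),\qquad Z_t=V(t,X_t,\mu_t)\qquad dt\otimes\mathbb P\text{-a.e.}\tag{18}$$
Indeed, we can then take
$$\mathbf a(t,x,m)=\hat\alpha\big(t,x,p,m,H_p(t,x,p,m)\big),\qquad p=(U,V)(t,x,m).$$
The construction of $U$ follows [ARY]. The map $V$ is what allows controlled volatility. Enlarging $\mathcal F_0$ does not change solutions, by uniqueness, so we assume that $\mathcal F_0$ is atomless.

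**Step 1: reference solutions.** Fix $s$ and $m$. Solve the mean field system on $[s,T]$ from an $\mathcal F_0$-measurable $\zeta$ with law $m$, and let $\mu^{s,m}$ be its conditional flow. Solving on the canonical space and using uniqueness shows that the solution is a measurable function of $\zeta$ and the increments of $W$ after $s$. This function depends on $\zeta$ only through $m$. So $\mu^{s,m}$ depends only on $s$, $m$ and the increments of $W^0$ after $s$.

Let $\theta^{s,x,m}$ solve the frozen system for $\mu^{s,m}$ with $X_s=x$. It is adapted to the increments of $W$ after $s$. Thus $U(s,x,m):=Y^{s,x,m}_s$ is deterministic. Apply (3) first to optimally coupled initial values, and then to the frozen systems:
$$
\mathbb E\sup_t\mathcal W_2^2(\mu_t^{s,m},\mu_t^{s,m'})+\|\theta^{s,x,m}-\theta^{s,x',m'}\|^2_{\mathcal S}\le C\big(|x-x'|^2+\mathcal W_2^2(m,m')\big).\tag{19}
$$

These processes are also continuous in $s$. Extend them to $[0,s]$ by keeping $X,Y,\mu$ constant and setting $Z=0$. The extensions solve the same systems on $[0,T]$ with $h$ replaced by $\mathbf 1_{\{t\ge s\}}h$. Compare $s'$ with $s$ using (3), evaluating the error along the solution indexed by $s$.

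For the mean field system, the error is the integral of a fixed integrable function over the interval between $s$ and $s'$. It tends to zero as $s'\to s$. For the frozen system there is also the difference of the flows, which has just been shown to tend to zero. Together with (19), this proves that $(s,x,m)\mapsto\theta^{s,x,m}$ is continuous in $\|\cdot\|_{\mathcal S}$.

Hence $U$ is continuous, and Lipschitz in $(x,m)$. The functions
$$V_j(s,x,m)=j\,\mathbb E\int_s^{(s+1/j)\wedge T}Z_t^{s,x,m}\,dt$$
are continuous too. Define the Borel function $V$ as $\lim_jV_j$ where the limit exists, and as $0$ elsewhere.

**Step 2: the flow property.** Fix $s$. By (19), we can choose versions of $\theta^{s,x,m}$ and $\mu^{s,m}$ that are jointly measurable in the parameters and the increments of $W$ after $s$.

Let $(\chi,\nu)$ be $\mathcal F_s$-measurable, with values in $\mathbb R^n\times\mathcal P_2$ and $\mathbb E(|\chi|^2+|\nu|^2)<\infty$. Then $\theta^{s,\chi,\nu}$ solves the frozen system for $\mu^{s,\nu}$, started from $\chi$. This is immediate if $(\chi,\nu)$ takes finitely many values. The general case follows by approximation, using (19) and the independence of $\mathcal F_s$ from the later increments.

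Take $(\chi,\nu)=(\zeta,m)$. Uniqueness for the frozen system identifies $\theta^{s,\zeta,m}$ with the mean field solution started from $\zeta$. Therefore
$$\mu_t^{s,m}=\int\mathcal L^0(X_t^{s,x,m})\,m(dx)\quad\text{a.s.}\tag{20}$$

Now take $(\chi,\nu)=(X_s,\mu_s)$. For fixed $\omega^0$, the variable $X_s$ has law $\mu_s(\omega^0)$ and is independent of the later increments of $W^1$. Also $\mu_s$ is independent of the later increments of $W^0$, so we may substitute $m=\mu_s$ in (20). This gives
$$\mathcal L^0\big(X_t^{s,X_s,\mu_s}\big)=\mu_t^{s,\mu_s}.$$
Thus $\theta^{s,X_s,\mu_s}$ solves the mean field system on $[s,T]$, started from $X_s$. By uniqueness it equals $\theta$ on that interval.

**Step 3: identification of $Y$ and $Z$.** Step 2 gives, almost surely for each $s$,
$$Y_s=U(s,X_s,\mu_s),\qquad V_j(s,X_s,\mu_s)=\mathbb E\Big[\,j\int_s^{(s+1/j)\wedge T}Z_t\,dt\ \Big|\ \mathcal F_s\Big].$$
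By Lebesgue's differentiation theorem, the time averages converge to $Z_s$ for a.e. $(s,\omega)$. They are dominated by the one-sided Hardy–Littlewood maximal function of $t\mapsto|Z_t(\omega)|$, which belongs to $L^2(ds\otimes\mathbb P)$. For a.e. $s$, conditional dominated convergence therefore gives $V_j(s,X_s,\mu_s)\to Z_s$ almost surely. This proves (18), and with it Theorem C. ∎
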